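\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hg}{{}_2F_1}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\title[Compactly Supported and Explicit Barenblatt Profiles]{Compactly Supported and Explicit Barenblatt Profiles for Fractional Porous Medium Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the equation $u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)$ has exactly one bounded, radially nonincreasing self-similar profile of each mass, for every $m>2$, every $s\in(0,1)$ and every dimension. The profile has compact support. At the free boundary it vanishes like a power if $s<1/2$, vanishes logarithmically if $s=1/2$, and jumps if $s>1/2$. For $s=1/2$ we also find new closed-form profiles of this equation and of $u_t+(-\Delta)^su^m=0$. They include the one-dimensional fundamental solutions of the latter for $m=1/2$ and $m=2$.
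\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about a nonlinear diffusion equation can be traced to a few special solutions. For the Porous Medium Equation $u_t=\Delta u^m$ in $\R^N$, the self-similar solution issuing from a point mass gives the decay rate and the eventual shape of general solutions, and it shows how they behave at a free boundary~\cite{Vbook}. Its profile, the \emph{Barenblatt profile}, is found by integrating an ordinary differential equation. With a nonlocal operator this route is closed, and even the existence of a profile becomes a problem.

We study this problem for the two equations
\begin{subequations}
\begin{equation}\label{eq:A}
u_t+(-\Delta)^su^m=0
\end{equation}
and
\begin{equation}\label{eq:B}
u_t=\nabla\cdot\big(u^{m-1}\nabla(-\Delta)^{-s}u\big),
\end{equation}
\end{subequations}
where $0<s<1$. The Cauchy problem for~\eqref{eq:A} is treated in~\cite{PQRV}, and V\'azquez~\cite{V14} proved that it has a unique fundamental solution of each mass when $m>(N-2s)_+/N$. For~\eqref{eq:B} with $m=2$, the profile was constructed by Caffarelli and V\'azquez~\cite{CV}, and Biler, Imbert and Karch~\cite{BIK} showed it to be a multiple of $(R^2-|y|^2)_+^{1-s}$.

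Huang~\cite{H} looked for profiles of the forms $\lambda(R^2+|y|^2)^{-q}$ and $\lambda(R^2-|y|^2)_+^q$. The first form works for~\eqref{eq:A} when $m$ is $\frac{N+2-2s}{N+2s}$, $\frac{N-2s}{N+2s}$ or $\frac{N-2s}{N+2s-2}$, and for~\eqref{eq:B} when $m=\frac{N+6s-2}{N+2s}$. The second never works for~\eqref{eq:B} with $m\ne2$, although disturbances travel with finite speed when $m>2$. This leaves two questions. What are the profiles of~\eqref{eq:B} for $m>2$? And, as asked at the end of~\cite{H}, are there explicit profiles of other forms?

Stan, del Teso and V\'azquez~\cite{STV15} obtained the profiles of~\eqref{eq:B} for $\frac{N-2+2s}{N}<m<2$ by transforming those of~\eqref{eq:A}. In dimension one they later proved existence, uniqueness and attractivity of the fundamental solution for all $m>1$, using viscosity solutions of the integrated equation~\cite{STV18}. Existence for $m>2$ and $N\ge2$ was left open there. Very recently, del Teso, G\'omez-Castro and Jakobsen~\cite[Section 7.3]{TGJ} reported numerical evidence that compactly supported profiles exist for $m>2$.

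Our main result answers the first question for all parameters. For $N\ge1$, $0<s<1$ and $m>2$, equation~\eqref{eq:B} has exactly one bounded, radially nonincreasing profile $\Phi$ of each mass. Its support is a ball of some radius $R$, and as $|y|\uparrow R$,
\[
\Phi(y)\sim\begin{cases}
C\,(R-|y|)^{\frac{1-2s}{m-1}},& s<1/2,\\[2pt]
C\,\big|\log(R-|y|)\big|^{-\frac1{m-1}},& s=1/2,\\[2pt]
C,& s>1/2.
\end{cases}
\]
The constants $C$ are positive, and the first two are computed in terms of $R$. To our knowledge this boundary behaviour is new also for $N=1$.

The second question has a positive answer. For $s=1/2$ we find the following profiles, none of which belongs to the families in~\cite{H}:
\begin{enumerate}
\item for~\eqref{eq:A} with $N=1$, the fundamental solution
\[
u(x,t)=\Big(\frac{t}{2\pi x}\arsinh\frac{4Mx}{t^2}\Big)^2
\]
when $m=1/2$, and a fundamental solution given by an elliptic integral when $m=2$;
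\item for~\eqref{eq:B} with $N=1$, an elementary profile with compact support when $m=3$, and an elliptic one when $m=3/2$;
\item for~\eqref{eq:A}, profiles with infinite mass when $m=\frac{N-2}{N}$ or $m=\frac12$ and $N\ge3$, and when $m=\frac{N-4}{N-2}$ and $N\ge5$.
\end{enumerate}

The main obstacle in~\eqref{eq:B} is the lack of a comparison principle. We factor the radial pressure gradient into two one-sided fractional operators and invert the one that integrates from the origin. The profile equation then takes a form that does obey comparison. The necessary identities are collected in Section~\ref{sec:id}. Mass conserving profiles of~\eqref{eq:A} are treated in Section~\ref{sec:A}, and those of~\eqref{eq:B}, including the main result (Theorem~\ref{thm:main}), in Section~\ref{sec:B}. Section~\ref{sec:inf} contains the profiles with infinite mass.

\section{Fractional operators on radial profiles and other identities}\label{sec:id}

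Radial functions are written in the variable $\tau=|y|^2$. For $0<b\le\infty$ let $X_b=L^1((0,b),\tau^{-s}d\tau)$, and put
\[
\ell=\frac{\Gamma(\frac N2+1)}{\Gamma(\frac N2+1-s)}.
\]
The facts we use about the hypergeometric function $\hg$ are Euler's integral, Euler's transformation and the behaviour at $1$; see~\cite[Chapter 2]{AAR}.

Let $f$ have bounded variation on $(0,\infty)$ with $f(\infty)=0$, and let $\mu=-df$. Define, for almost every $\tau$,
\begin{equation}\label{eq:D}
Df(\tau)=\frac{1-s}{\Gamma(s)}\int_0^\infty\frac{f(\tau)-f(\tau+h)}{h^{2-s}}\,dh
=\frac1{\Gamma(s)}\int_{(\tau,\infty)}(\sigma-\tau)^{s-1}d\mu(\sigma).
\end{equation}
Since $\int_0^\sigma\tau^{-s}(\sigma-\tau)^{s-1}d\tau=\Gamma(s)\Gamma(1-s)$, Fubini's theorem shows that both integrals converge absolutely and agree almost everywhere, that $Df\in X_\infty$, and that
\begin{equation}\label{eq:Dint}
\int_0^\infty\tau^{-s}Df\,d\tau=\Gamma(1-s)f(0+).
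\end{equation}
Next define
\[
Jg(\tau)=\frac1{\Gamma(s)}\int_0^1(1-\theta)^{s-1}\theta^{\frac N2-s}g(\theta\tau)\,d\theta.
\]
This operator is bounded on $X_b$, because
\begin{equation}\label{eq:dil}
\|g(\theta\,\cdot)\|_{X_b}\le\theta^{s-1}\|g\|_{X_b},\qquad 0<\theta<1.
\end{equation}
It is injective, because $\tau^{N/2}Jg$ is the Abel integral of $\tau^{N/2-s}g$.

Radial Riesz potentials are classically written as products of two Abel integrals~\cite{Rubin,SKM}. We need the following version for the gradient, which is proved in Appendix~\ref{app}. The operator $\nabla(-\Delta)^{-s}$ is the Fourier multiplier $i\xi|\xi|^{-2s}$, so the case $N=1$, $s\ge1/2$ is included.

\begin{lemma}\label{lem:fact}
If $\Phi(y)=f(|y|^2)\ge0$ is bounded, integrable and nonincreasing in $|y|$, then $\nabla(-\Delta)^{-s}\Phi$ is locally integrable and
\begin{equation}\label{eq:fact}
\nabla(-\Delta)^{-s}\Phi(y)=-2^{1-2s}\,y\,(JDf)(|y|^2).
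\end{equation}
\end{lemma}

The inverse of $J$ is a derivative of Marchaud type,
\begin{equation}\label{eq:L}
Lg(\tau)=\ell g(\tau)+\frac{s}{\Gamma(1-s)}\int_0^1\frac{g(\tau)-g(\theta\tau)}{(1-\theta)^{1+s}}\,\theta^{\frac N2}d\theta.
\end{equation}

\begin{lemma}\label{lem:L}
Let $g$ have bounded variation on $(0,b)$, where $b<\infty$. Then $Lg\in X_b$ and $JLg=g$. If moreover $g\ge0$, then
\begin{equation}\label{eq:Lpos}
\int_0^b\tau^{-s}Lg\,d\tau\ge\frac{\Gamma(\frac N2+s)}{\Gamma(\frac N2)}\int_0^b\tau^{-s}g\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Bounding $|g(\tau)-g(\theta\tau)|$ by the variation of $g$ on $[\theta\tau,\tau]$ and using Fubini's theorem gives
\begin{equation}\label{eq:BV}
\|g-g(\theta\,\cdot)\|_{X_b}\le\frac{b^{1-s}}{1-s}\,(1-\theta)\Var g.
\end{equation}
So the integral in~\eqref{eq:L} converges absolutely in $X_b$. For $j\ge s-1$, the Beta integral gives
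\begin{equation}\label{eq:mult}
L\tau^j=\ell_j\tau^j,\qquad J\tau^j=\ell_j^{-1}\tau^j,\qquad
\ell_j=\frac{\Gamma(\frac N2+1+j)}{\Gamma(\frac N2+1+j-s)}.
\end{equation}
Hence $JLg=g$ for polynomials. For general $g$, the Bernstein polynomials $g_n$ converge to $g$ in $X_b$ and have uniformly bounded variation. By~\eqref{eq:BV} and dominated convergence in $\theta$, we have $Lg_n\to Lg$ in $X_b$, and the identity passes to the limit. Finally, if $g\ge0$, integrate~\eqref{eq:L} against $\tau^{-s}$ and use~\eqref{eq:dil}. The resulting lower bound is $\ell_{s-1}\|g\|_{X_b}$, which is~\eqref{eq:Lpos}.
\end{proof}

Two groups of explicit formulas will determine the behaviour at the free boundary.
\begin{enumerate}[(i)]
\item Let $\delta=(1-\tau)_+$ and $a>0$. On $(0,1)$,
\begin{equation}\label{eq:powers}
D\delta^a=d_a\,\delta^{a+s-1},\qquad L\delta^{-a}=e_a(\tau)\,\delta^{-a-s},
\end{equation}
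where $e_a$ is positive and continuous on $[0,1]$, and
\[
d_a=\frac{\Gamma(a+1)}{\Gamma(a+s)},\qquad e_a(1)=\frac{\Gamma(a+s)}{\Gamma(a)}.
\]
The first formula is a Beta integral. For the second, apply~\eqref{eq:mult} to the binomial series, which gives $L\delta^{-a}=\ell\,\hg(a,\frac N2+1;\frac N2+1-s;\tau)$.

\item For nonincreasing $f$ we have $JDf(\tau)=\int G(\tau,\sigma)\,d\mu(\sigma)$. With $\tau_-=\min(\tau,\sigma)$ and $\tau_+=\max(\tau,\sigma)$, the kernel is
\begin{align*}
G(\tau,\sigma)&=\frac{\tau^{-N/2}}{\Gamma(s)^2}\int_0^{\tau_-}(\tau-\eta)^{s-1}(\sigma-\eta)^{s-1}\eta^{\frac N2-s}d\eta\\
&=\frac{\tau_+^{s-1}}{\ell\,\Gamma(s)}\Big(\frac{\tau_-}{\tau}\Big)^{\frac N2}\,
\hg\Big(1-s,\frac N2+1-s;\frac N2+1;\frac{\tau_-}{\tau_+}\Big).
\end{align*}
The third parameter exceeds the sum of the first two by $2s-1$. So if $s>1/2$, then $G$ is continuous and $G\le C\tau^{s-1}$. If $s\le1/2$, then $G(\tau,\sigma)\to\infty$ as $\tau\to\sigma$. If $s=1/2$, the hypergeometric function at $x\in[0,1)$ equals $-\ell\pi^{-1/2}\log(1-x)+O(1)$, and therefore
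\begin{equation}\label{eq:Glog}
\sqrt\tau\,G(\tau,\sigma)=\frac1\pi\log\frac1{|\tau-\sigma|}+O(1)
\end{equation}
uniformly for $\frac12\le\tau\le1$ and $0<\sigma\le1$.
\end{enumerate}

When $N=1$ and $s=1/2$, both equations involve the Hilbert transform
\[
Hv(y)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{v(x)}{y-x}\,dx,
\]
since $(-\Delta)^{1/2}=\partial_yH$ and $\partial_y(-\Delta)^{-1/2}=-H$. We use the following classical fact~\cite{Garnett}.

\begin{lemma}\label{lem:hardy}
If $F$ belongs to a Hardy space $\mathcal H^q$ of the upper half-plane with $1<q<\infty$, then $\operatorname{Im}F=H(\operatorname{Re}F)$ on $\R$. This applies in particular if $F$ is holomorphic, continuous up to $\R$, and $O(|z|^{-3/4})$ at infinity.
\end{lemma}

\section{Mass conserving Barenblatt profiles for \texorpdfstring{$u_t+(-\Delta)^{1/2}u^m=0$}{the first equation}}\label{sec:A}

Let $N=1$ and $s=1/2$. Scaling and conservation of mass lead to $u(x,t)=t^{-1/m}\Phi(xt^{-1/m})$. This function solves~\eqref{eq:A} if
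\begin{equation}\label{eq:profA}
H(\Phi^m)=\frac1m\,y\,\Phi.
\end{equation}
In this case the mass conserving family of~\cite{H} reduces to the Poisson kernel, with $m=1$. We solve~\eqref{eq:profA} for two nonlinear exponents.

Let $K(k)$ and $E(k)$ be the complete elliptic integrals of modulus $k$. The function $K-2E$ increases from $-\pi/2$ to $\infty$ on $[0,1)$. Fix $k\approx0.9089$ to be its zero, write $K=K(k)$, and put
\begin{equation}\label{eq:phi}
Q(z)=(1+z^2)^2-4k^2z^2,\qquad
\varphi(y)=|y|\int_{|y|}^\infty\frac{dz}{z^2\sqrt{Q(z)}},\qquad\varphi(0)=1.
\end{equation}

\begin{theorem}\label{thm:A}
Let $N=1$, $s=1/2$ and $M>0$. The following functions are positive classical solutions of~\eqref{eq:A} for $t>0$, and they tend to the point mass $M$ at the origin as $t\to0$:
\begin{enumerate}[(a)]
\item when $m=1/2$,
\[
u(x,t)=\Big(\frac{t}{2\pi x}\arsinh\frac{4Mx}{t^2}\Big)^2;
\]
\item when $m=2$,
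\[
u(x,t)=\sqrt{\frac{M}{2\pi t}}\ \varphi\Big(\frac{Kx}{\sqrt{2\pi Mt}}\Big).
\]
\end{enumerate}
\end{theorem}

For both exponents $\Phi^m+iy\Phi/m$ is quadratic, in $\sqrt\Phi$ or in $\Phi$. We choose a function whose values on the two sides of a cut are the two roots of this quadratic, so that the cut disappears.

\subsection{The case $m=1/2$}
The function $\vartheta=\arsinh z$ is holomorphic in the upper half-plane cut along $[i,i\infty)$. Its boundary values on the cut satisfy $\vartheta_++\vartheta_-=i\pi$. Hence
\[
F(z)=\frac{i\,\vartheta(\vartheta-i\pi)}{\pi z}=\frac{\vartheta}{z}+\frac{i\vartheta^2}{\pi z}
\]
is continuous across the cut, and by Morera's theorem it is holomorphic in the half-plane. It is $O(|z|^{-1}\log^2|z|)$ at infinity. By Lemma~\ref{lem:hardy}, the function $U(y)=y^{-1}\arsinh y$ satisfies $HU=yU^2/\pi$. An integration by parts gives
\[
\int_\R U^2dy=4\int_0^\infty\frac{\vartheta\,d\vartheta}{\sinh\vartheta}=\pi^2.
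\]
Therefore $\Phi(y)=(2M/\pi)^2\,U(4My)^2$ solves~\eqref{eq:profA} and has mass $M$. This proves~(a).

\subsection{The case $m=2$}
Put $z=\tan(\theta/2)$ and $S=(1-k^2\sin^2\theta)^{1/2}$, so that $dz/\sqrt Q=d\theta/(2S)$. Note that
\[
\frac{d}{d\theta}(-S\cot\theta)=\frac1{S\sin^2\theta}+S-\frac1S.
\]
Let $y=\tan(\theta_0/2)\downarrow0$. Folding the interval $(\theta_0,\pi)$ about $\pi/2$, we get
\[
\int_y^\infty\frac{dz}{z^2\sqrt Q}
=\int_{\theta_0}^{\pi/2}\Big(\frac2{\sin^2\theta}-1\Big)\frac{d\theta}S+o(1)
=\frac1y+K-2E+o(1).
\]
By the choice of $k$, the even function $h(z)=(Q(z)^{-1/2}-1)/z^2$ thus satisfies $\int_0^\infty h=0$.

Write $k=\cos\omega$ with $0<\omega<\pi/2$. The zeros of $Q$ in the upper half-plane are $e^{i\omega}$ and $-e^{-i\omega}$. Let $\Sigma$ be the arc of the unit circle that joins them through $i$. In the half-plane cut along $\Sigma$, the root $\sqrt Q$ has a single-valued branch which is positive on $\R$. There $h$ is holomorphic and $O(|z|^{-2})$, so its period around $\Sigma$ equals $\int_\R h=0$. Consequently
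\[
g(z)=\frac1z-\int_0^zh
\]
is single-valued, and
\[
g'(z)=-\frac1{z^2\sqrt{Q(z)}},\qquad g(-\bar z)=-\overline{g(z)},\qquad g(z)\sim\frac1{3z^3}\quad(z\to\infty).
\]
On the real line $\varphi(y)=yg(y)$, which shows that $\varphi$ is real analytic.

The function $g$ extends continuously to each side of $\Sigma$ and to its endpoints. Since $g'$ changes sign across $\Sigma$, the sum $g_++g_-$ is constant on $\Sigma$. This constant equals both $2g(e^{i\omega})$ and $2g(-e^{-i\omega})=-2\overline{g(e^{i\omega})}$, so it has the form $-i\nu$ with $\nu$ real. It follows that
\[
F(z)=z^2g(z)\big(g(z)+i\nu\big)
\]
takes the value $-z^2g_+g_-$ on both sides of $\Sigma$, and is holomorphic in the half-plane. It is $O(|z|^{-1})$ at infinity and equals $\varphi^2+i\nu y\varphi$ on $\R$.

Cauchy's theorem gives $\mathrm{p.v.}\int_\R F(y)y^{-1}dy=i\pi F(0)$, that is, $\nu\int_\R\varphi=\pi$. By~\eqref{eq:phi} and Fubini's theorem, $\int_\R\varphi=\int_0^\infty Q^{-1/2}=K$. Lemma~\ref{lem:hardy} now yields
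\begin{equation}\label{eq:Hphi}
H(\varphi^2)=\frac\pi K\,y\varphi,\qquad\int_\R\varphi\,dy=K,\qquad\int_\R\varphi^2dy=\frac{\pi^2}{3K}.
\end{equation}
The last identity follows from the first on multiplying by $y$ and letting $y\to\infty$. Thus $\Phi(y)=\frac{KR}{2\pi}\varphi(y/R)$ solves~\eqref{eq:profA} and has mass $K^2R^2/(2\pi)$. This proves~(b).

\begin{remark}
The exponent $m=1/2$ is the borderline value $N/(N+2s)$ between the two kinds of tails found in~\cite{V14}. The general estimates at this value, as quoted in~\cite[Section 2]{STV15}, place the profile between multiples of $|y|^{-2}\log|y|$ and $|y|^{-2+\varepsilon}$. Part~(a) gives $\Phi(y)\sim(\log|y|)^2/(2\pi y)^2$, whatever the mass.
\end{remark}

\section{Mass conserving Barenblatt profiles for \texorpdfstring{$u_t=\nabla\cdot(u^{m-1}\nabla(-\Delta)^{-s}u)$}{the second equation}}\label{sec:B}

For~\eqref{eq:B}, the mass conserving ansatz is
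\[
u(x,t)=t^{-N\beta}\Phi(xt^{-\beta}),\qquad\beta=\frac1{N(m-1)+2-2s}.
\]
In this section a \emph{Barenblatt profile} of mass $M>0$ is a bounded, radially nonincreasing function $\Phi\ge0$ with $\int\Phi=M$ that satisfies
\begin{equation}\label{eq:profB}
\nabla\cdot\big(\Phi^{m-1}\nabla(-\Delta)^{-s}\Phi+\beta y\Phi\big)=0\quad\text{in }\mathcal D'(\R^N).
\end{equation}
The flux is locally integrable by Lemma~\ref{lem:fact}. No continuity and no condition on the support are assumed, and functions that agree almost everywhere are identified. The corresponding $u$ is a distributional solution for $t>0$ and tends to the point mass $M$ as $t\to0$.

\begin{theorem}\label{thm:main}
Let $N\ge1$, $0<s<1$ and $m>2$. For every $M>0$, equation~\eqref{eq:B} has exactly one Barenblatt profile of mass $M$. It is
\begin{equation}\label{eq:scale}
\Phi(y)=\big(2^{2s-1}\beta R^{2-2s}\big)^{\frac1{m-1}}f\big(|y|^2/R^2\big),\qquad R=R_1M^{(m-1)\beta},
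\end{equation}
where $f$ and $R_1>0$ depend only on $N$, $s$ and $m$. The function $f$ vanishes on $[1,\infty)$. On $[0,1)$ it is continuous and strictly decreasing, and
\begin{equation}\label{eq:bounds}
\Big(\frac{\ell}{\Gamma(2-s)}\Big)^{\frac1{m-1}}(1-\tau)^{1-s}\le f(\tau)\le\big(\ell\,\Gamma(s)\big)^{\frac1{m-1}}.
\end{equation}
As $\tau\uparrow1$, it behaves as follows.
\begin{enumerate}[(a)]
\item If $s<1/2$, then $f(\tau)\sim C_*(1-\tau)^\gamma$, where
\[
\gamma=\frac{1-2s}{m-1},\qquad
C_*^{m-1}=\frac{\Gamma(1-s-\gamma)\,\Gamma(s+\gamma)}{\Gamma(1-2s-\gamma)\,\Gamma(1+\gamma)}.
\]
\item If $s=1/2$, then
\[
f(\tau)\sim\Big(\frac{m-1}{\pi(m-2)}\log\frac1{1-\tau}\Big)^{-\frac1{m-1}}.
\]
\item If $s>1/2$, then $f(\tau)$ tends to a positive limit.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{ss:red}--\ref{ss:bdry}. Throughout, $p=m-2>0$ and $\delta=(1-\tau)_+$. We denote by $\mathcal M$ the set of nonincreasing functions $f:[0,\infty)\to[0,\infty)$ that are positive on $[0,1)$ and zero on $[1,\infty)$.

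\subsection{Reduction to the unit interval}\label{ss:red}
A locally integrable radial vector field with zero divergence in $\mathcal D'(\R^N)$ vanishes, as one sees by testing with radial functions that are constant near the origin. Write $\Phi(y)=f_0(|y|^2)$. By Lemma~\ref{lem:fact}, equation~\eqref{eq:profB} is therefore equivalent to
\[
2^{1-2s}JDf_0=\beta f_0^{-p}\quad\text{a.e. on }\{f_0>0\}.
\]
The left side belongs to $X_\infty$, while the right side is bounded below by a positive constant. Since $\tau^{-s}$ is not integrable at infinity, the interval $\{f_0>0\}$ has finite length, say $R^2$. The first formula in~\eqref{eq:scale} then defines a function $f\in\mathcal M$, and the equation becomes
\begin{equation}\label{eq:int}
JDf=f^{-p}\quad\text{a.e. on }(0,1).
\end{equation}
The function $f^{-p}$ has bounded variation on $(0,b)$ for every $b<1$. By Lemma~\ref{lem:L} and the injectivity of $J$ on $X_b$, equation~\eqref{eq:int} is equivalent to
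\begin{equation}\label{eq:key}
Df=L(f^{-p})\quad\text{a.e. on }(0,1).
\end{equation}
Conversely, a solution $f\in\mathcal M$ of~\eqref{eq:key} gives a profile for every $R>0$, with mass proportional to $R^{1/((m-1)\beta)}$. So existence and uniqueness in Theorem~\ref{thm:main} follow once~\eqref{eq:key} is shown to have exactly one solution in $\mathcal M$.

\subsection{Comparison and uniqueness}
Both $D$ and $L$ integrate differences against positive kernels, and both $f$ and $-f^{-p}$ increase with $f$. This permits an argument of the type of Kato's inequality.

\begin{lemma}\label{lem:comp}
Let $f_1,f_2\in\mathcal M$ satisfy $Df_1\le L(f_1^{-p})$ and $Df_2\ge L(f_2^{-p})$ a.e. on $(0,1)$. Then $f_1\le f_2$ a.e.
\end{lemma}

\begin{proof}
On $(0,1)$ the functions $w=f_1-f_2$ and $z=f_2^{-p}-f_1^{-p}$ have the same sign, and $Dw+Lz\le0$. Take a point at which the integrals~\eqref{eq:D} and~\eqref{eq:L} converge absolutely. If $w>0$ there, then $Dw_+\le Dw$ and $Lz_+\le Lz$. If $w\le0$ there, then $w_+$ and $z_+$ vanish at that point, so $Dw_+\le0$ and $Lz_+\le0$. Hence $Dw_++Lz_+\le0$ a.e. on $(0,1)$. By~\eqref{eq:Lpos}, for every $b<1$,
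\[
\int_0^b\tau^{-s}Dw_+\,d\tau+\frac{\Gamma(\frac N2+s)}{\Gamma(\frac N2)}\int_0^b\tau^{-s}z_+\,d\tau\le0.
\]
Since $Dw_+=0$ on $(1,\infty)$, identity~\eqref{eq:Dint} shows that the first integral tends to $\Gamma(1-s)w_+(0+)\ge0$ as $b\uparrow1$. Therefore $z_+=0$ a.e.
\end{proof}

In particular,~\eqref{eq:key} has at most one solution in $\mathcal M$.

\subsection{Existence}
For $0<\varepsilon<1$, define $D_\varepsilon$ by restricting the first integral in~\eqref{eq:D} to $h>\varepsilon$. Define $L_\varepsilon$ by restricting the integral in~\eqref{eq:L} to $\theta<1-\varepsilon$. For $f\in\mathcal M$ and $0\le\tau<1$ we can then write
\[
D_\varepsilon f(\tau)-L_\varepsilon(f^{-p})(\tau)=P_\varepsilon(f(\tau))-S_\varepsilon f(\tau).
\]
Here $P_\varepsilon(v)=A_\varepsilon v-B_\varepsilon v^{-p}$ with positive constants $A_\varepsilon,B_\varepsilon$ independent of $\tau$, and
\[
S_\varepsilon f(\tau)=\frac{1-s}{\Gamma(s)}\int_\varepsilon^\infty\frac{f(\tau+h)}{h^{2-s}}\,dh
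-\frac{s}{\Gamma(1-s)}\int_0^{1-\varepsilon}\frac{f(\theta\tau)^{-p}\,\theta^{N/2}}{(1-\theta)^{1+s}}\,d\theta.
\]
The map $P_\varepsilon$ is an increasing bijection from $(0,\infty)$ onto $\R$. The quantity $S_\varepsilon f(\tau)$ is nondecreasing in $f$ and nonincreasing in $\tau$. Hence the function $T_\varepsilon f=P_\varepsilon^{-1}(S_\varepsilon f)$, extended by zero to $[1,\infty)$, belongs to $\mathcal M$, and the map $T_\varepsilon$ preserves order.

Let $\underline f=a_-\delta^{1-s}$ and $\overline f=a_+\chi_{[0,1)}$ be the two bounds in~\eqref{eq:bounds}, so that $a_-^{p+1}=\ell/\Gamma(2-s)$ and $a_+^{p+1}=\ell\,\Gamma(s)$. Log-convexity of the Gamma function gives $\Gamma(s)\Gamma(2-s)\ge1$, so $\underline f\le\overline f$. On $[0,1)$, keeping only $h>1$ in the integral, we have
\[
D_\varepsilon\overline f\ge\frac{a_+}{\Gamma(s)}=\ell a_+^{-p}=L_\varepsilon(\overline f^{\,-p}).
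\]
By monotonicity and~\eqref{eq:powers}, we also have
\[
D_\varepsilon\underline f\le D\underline f=a_-\Gamma(2-s)=\ell a_-^{-p}\le L_\varepsilon(\underline f^{\,-p}).
\]
Thus $T_\varepsilon\overline f\le\overline f$ and $T_\varepsilon\underline f\ge\underline f$. The iterates $T_\varepsilon^n\overline f$ decrease to a function $f_\varepsilon\in\mathcal M$ with $\underline f\le f_\varepsilon\le\overline f$. By dominated convergence it is a fixed point, that is, $D_\varepsilon f_\varepsilon=L_\varepsilon(f_\varepsilon^{-p})$ on $[0,1)$.

By Helly's theorem, $f_\varepsilon$ converges pointwise along a sequence $\varepsilon\to0$ to some $f\in\mathcal M$ satisfying~\eqref{eq:bounds}. Fix $b<1$. Monotonicity gives
\[
\|f_\varepsilon-f_\varepsilon(\cdot+h)\|_{L^1(0,b)}\le a_+\min(h,1).
\]
The functions $f_\varepsilon^{-p}$ are monotone and uniformly bounded on $(0,b)$, so~\eqref{eq:BV} holds for them uniformly in $\varepsilon$. Dominated convergence in $h$ and in $\theta$ now shows that $D_\varepsilon f_\varepsilon\to Df$ and $L_\varepsilon(f_\varepsilon^{-p})\to L(f^{-p})$ in $L^1(0,b)$. Hence $f$ solves~\eqref{eq:key}. We normalize it by $f(0)=f(0+)$.

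\subsection{Continuity and strict monotonicity}
The measure $\mu=-df$ is finite and carried by $(0,1]$, and~\eqref{eq:int} reads
\begin{equation}\label{eq:kernel}
f(\tau)^{-p}=\int_{(0,1]}G(\tau,\sigma)\,d\mu(\sigma)\quad\text{for a.e. }\tau\in(0,1).
\end{equation}
If $s>1/2$, the right side is continuous, so the monotone function $f$ has no jump in $(0,1)$. If $s\le1/2$, an atom of $\mu$ at $\sigma<1$ would make the right side tend to infinity as $\tau\to\sigma$, whereas $f^{-p}$ is bounded near $\sigma$. So $f$ is continuous on $[0,1)$ in all cases.

Suppose that $f$ is constant on an open subinterval of $(0,1)$. On that interval $Df$ is strictly increasing by the second formula in~\eqref{eq:D}, while $L(f^{-p})$ is nonincreasing by~\eqref{eq:L}. This contradicts~\eqref{eq:key}.

\subsection{Behaviour at the free boundary}\label{ss:bdry}
The three ranges of $s$ require different arguments.

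\medskip
\noindent\textbf{Case $s<1/2$.}
Since $p\gamma=1-2s-\gamma$, we have $C_*^{p+1}=e_{p\gamma}(1)/d_\gamma$. Fix $0<C_-<C_*<C_+$. Choose $\eta\in(0,\gamma)$ so small that $a_1=\gamma-\eta$ and $a_2=\gamma+\eta$ satisfy
\begin{equation}\label{eq:eta}
C_+^{p+1}\frac{d_{a_1}}{e_{pa_2}(1)}>1>C_-^{p+1}\frac{d_{a_2}}{e_{pa_1}(1)}.
\end{equation}
For $\kappa>0$ consider the barriers
\[
g_\pm=C_\pm\,\delta^\gamma(1+\kappa\delta)^{\pm\eta}.
\]
If $g$ is either of them, then $d\log g/d\log\delta$ lies in $[a_1,a_2]$. So $g\in\mathcal M$, and
\[
\Big(\frac{1-\tau'}{1-\tau}\Big)^{a_2}\le\frac{g(\tau')}{g(\tau)}\le\Big(\frac{1-\tau'}{1-\tau}\Big)^{a_1},\qquad0\le\tau<\tau'<1.
\]
Insert these inequalities in~\eqref{eq:D} and~\eqref{eq:L}, and compare with~\eqref{eq:powers}. This gives
\[
d_{a_1}\le\frac{\delta^{1-s}Dg}{g}\le d_{a_2},\qquad
e_{pa_1}(\tau)\le\frac{\delta^{s}L(g^{-p})}{g^{-p}}\le e_{pa_2}(\tau).
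\]
Because $(p+1)\gamma=1-2s$, the powers of $\delta$ cancel in the quotient:
\[
\frac{Dg_+}{L(g_+^{-p})}\ge\frac{C_+^{p+1}d_{a_1}}{e_{pa_2}(\tau)}(1+\kappa\delta)^{(p+1)\eta},\qquad
\frac{Dg_-}{L(g_-^{-p})}\le\frac{C_-^{p+1}d_{a_2}}{e_{pa_1}(\tau)}(1+\kappa\delta)^{-(p+1)\eta}.
\]
By~\eqref{eq:eta} there is $\delta_1>0$, independent of $\kappa$, such that the first quotient exceeds $1$ and the second is below $1$ whenever $\delta\le\delta_1$. For large $\kappa$ the same holds when $\delta\ge\delta_1$. Lemma~\ref{lem:comp} then gives $g_-\le f\le g_+$. So every limit point of $f/\delta^\gamma$ as $\tau\uparrow1$ lies in $[C_-,C_+]$. Letting $C_\pm\to C_*$ proves~(a).

\medskip
\noindent\textbf{Case $s=1/2$.}
Put $\Psi(\tau)=\sqrt\tau\,f(\tau)^{-p}$. By~\eqref{eq:Glog} and~\eqref{eq:kernel},
\[
\Psi(1-v)=\frac1\pi\int\log\frac1{|v-(1-\sigma)|}\,d\mu(\sigma)+O(1)\quad\text{for a.e. }v\in(0,\tfrac12).
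\]
Let $0<\delta<1/4$. Since $\Psi$ is increasing, $\Psi(1-\delta)$ lies between the averages of $\Psi(1-v)$ over $v\in[\delta,2\delta]$ and over $v\in[\delta/2,\delta]$. Over either interval, the average of the logarithm is $-\log\max(\delta,1-\sigma)+O(1)$, uniformly in $\sigma$ and $\delta$. Using Fubini's theorem twice, we obtain
\[
\Psi(1-\delta)=\frac1\pi\int\log\frac1{\max(\delta,1-\sigma)}\,d\mu(\sigma)+O(1)
=\frac1\pi\int_\delta^1\frac{f(1-v)}{v}\,dv+O(1).
\]
Let $\xi=\log(1/\delta)$, and call the main term on the right $Y(\xi)$. Then $\pi Y'(\xi)=f(1-\delta)$. If $Y$ were bounded, then $\Psi$ would be bounded and $f$ would be bounded below by a positive constant, which would make $Y$ unbounded. So $Y\to\infty$, and hence $(\pi Y')^{-p}\sim Y$. This says that $Y^{1/p}Y'\to1/\pi$. Integrating,
\[
f(1-\delta)^{-(p+1)}\sim Y^{\frac{p+1}p}\sim\frac{p+1}{\pi p}\,\xi,
\]
which is~(b).

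\medskip
\noindent\textbf{Case $s>1/2$.}
Here $G\le C\tau^{s-1}$, so~\eqref{eq:kernel} shows that $f^{-p}$ is bounded on $[\frac12,1)$. This proves~(c) and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
For $m=2$ the profile vanishes like $(R-|y|)^{1-s}$ for every $s$~\cite{BIK}, so the change of behaviour at $s=1/2$ is caused by the superlinear mobility. The jump in~(c) is a shock, like the one known for the Newtonian case $s=1$~\cite{CGV}.
\end{remark}

\subsection{Explicit profiles in one dimension}
When $N=1$ and $s=1/2$, equation~\eqref{eq:profB} says that $\Phi^{m-2}H\Phi=\beta y$ wherever $\Phi>0$, with $\beta=1/m$.

\begin{theorem}\label{thm:Bexp}
Let $N=1$ and $s=1/2$. The following are Barenblatt profiles of~\eqref{eq:B} of mass $M$:
\begin{enumerate}[(a)]
\item when $m=3$, $\Phi(y)=\sqrt{R/3}\;\psi(y/R)$ with $R^3=9M^2/(4\pi)$, where $\psi(y)=0$ for $|y|\ge1$ and
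\[
\psi(y)=\Big(B(y)+\sqrt{B(y)^2+y^2}\Big)^{1/2},\quad B(y)=\frac2\pi(1-y\artanh y)\quad\text{for }|y|<1;
\]
\item when $m=3/2$, $\Phi(y)=\big(\frac{2KR}{3\pi}\big)^2\varphi(y/R)^2$ with $R^3=27M/(4K)$, where $\varphi$ is given by~\eqref{eq:phi}.
\end{enumerate}
\end{theorem}

\begin{proof}
For~(a) we use the fact that $2\psi H\psi$ is the imaginary part of $(\psi+iH\psi)^2$, a device familiar from~\cite{CLM}. The Cauchy integral
\[
W(z)=\frac2\pi\int_{-1}^1\frac{x\,dx}{x-z}=\frac4\pi\int_0^1\frac{x^2\,dx}{x^2-z^2}
\]
belongs to $\mathcal H^2$. In the upper half-plane it omits $(-\infty,0]$, because $\operatorname{Im}W$ has the sign of $\operatorname{Im}z^2$, and $W>0$ when $z^2<0$. So the principal root $F=\sqrt W$ belongs to $\mathcal H^4$. On the real line, $W=2(B+iy)$ for $|y|<1$ and $W<0$ for $|y|>1$. Hence $\operatorname{Re}F=\psi$, and Lemma~\ref{lem:hardy} gives $\psi H\psi=y$ on $(-1,1)$. By the Poisson formula,
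\[
\int_\R\psi\,dy=\lim_{\eta\to\infty}\pi\eta F(i\eta)=\sqrt{4\pi/3}.
\]
The equation and the mass of $\Phi$ follow by scaling.

It remains to check that $v=\psi^2$ decreases on $(0,1)$. It satisfies $v-y^2/v=2B$, so $(1+y^2/v^2)v'=2(y/v-|B'|)$. We have $|B'|=\frac2\pi\big(\artanh y+\frac y{1-y^2}\big)\ge4y/\pi$, and
\[
2B+y|B'|=\frac2\pi\Big(2-y\artanh y+\frac{y^2}{1-y^2}\Big)\ge\frac4\pi>\frac\pi4\ge\frac y{|B'|}.
\]
Thus $v_0=y/|B'|$ satisfies $v_0-y^2/v_0<2B$. It follows that $v>v_0$, and so $v'<0$.

Part~(b) is the image of Theorem~\ref{thm:A}(b) under the transformation of~\cite{STV15}. The equation and the mass are read off from~\eqref{eq:Hphi}. For monotonicity, note that $\varphi''=-(Q^{-1/2})'/y$ changes sign exactly once on $(0,\infty)$, from negative to positive, and that $\varphi'(0)=\varphi'(\infty)=0$.
\end{proof}

\begin{remark}
The profile in~(a) is the one in Theorem~\ref{thm:main}, with $f(y^2)=\psi(y)$. The formula gives $\psi(y)^2\sim\pi/(2\,|\log(1-y)|)$ as $y\uparrow1$, which confirms the constant in Theorem~\ref{thm:main}(b) for this case.
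\end{remark}

\section{Barenblatt profiles with infinite mass for \texorpdfstring{$u_t+(-\Delta)^{1/2}u^m=0$}{the first equation}}\label{sec:inf}

We return to~\eqref{eq:A} with $s=1/2$, now in higher dimensions. Without conservation of mass, the ratio $n$ of the two similarity exponents is not fixed in advance. Suppose that
\begin{equation}\label{eq:prof2}
(-\Delta)^{1/2}\Phi^m=c\,(n\Phi+y\cdot\nabla\Phi)
\end{equation}
for some $c>0$, and let $\lambda,R,\beta>0$ satisfy $\lambda^{1-m}R\beta=c$. If $n(1-m)>1$, substitution shows that
\begin{equation}\label{eq:ext}
u(x,t)=\lambda(T-t)^{n\beta}\,\Phi\big(x(T-t)^\beta/R\big),\qquad\beta=\frac1{n(1-m)-1},
\end{equation}
solves~\eqref{eq:A} for $t<T$. If $n(1-m)=1$, then $\lambda e^{-n\beta t}\Phi(xe^{-\beta t}/R)$ is a solution for all $t\in\R$, with $\beta$ arbitrary.

\begin{theorem}\label{thm:inf}
Let $\rho=\sqrt{1+|y|^2}$. Equation~\eqref{eq:prof2} has the following smooth, positive and bounded solutions, all of infinite mass:
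\begin{enumerate}[(a)]
\item when $N\ge3$ and $m=\frac{N-2}N$, $\ \Phi=(1+\rho)^{-N/2}$, with $n=N$ and $c=m$;
\item when $N\ge5$ and $m=\frac{N-4}{N-2}$, $\ \Phi=(1+\rho)^{1-N/2}$, with $n=N-1$ and $c=m$;
\item when $N\ge3$ and $m=\frac12$,
\[
\Phi=\hg\Big(\frac12,\frac N2-1;\frac N2;-|y|^2\Big)^2,\qquad n=2N-4,\qquad c=\frac{\Gamma(\frac{N-1}2)}{2\sqrt\pi\,\Gamma(\frac N2)}.
\]
\end{enumerate}
Each gives solutions~\eqref{eq:ext} that vanish at time $T$, except~(c) with $N=3$. That case gives the eternal solutions
\[
u(x,t)=\bigg(\frac{\arsinh(|x|e^{-\beta t}/R)}{\pi\beta|x|}\bigg)^2,\qquad\beta,R>0.
\]
\end{theorem}

\begin{proof}
In~(a) and~(b) we compute $(-\Delta)^{1/2}$ as $-\partial_\zeta$ of the bounded harmonic extension to the half-space $\{(y,\zeta):\zeta\ge1\}$. Put $a=\frac N2-1$, $\varrho=\sqrt{|y|^2+\zeta^2}$ and $w=\varrho+\zeta$. In $\R^{N+1}$ we have $|\nabla w|^2=2w/\varrho$ and $\Delta w=N/\varrho$. So $h=w^{-a}$ is harmonic, and $-\partial_\zeta h=ah/\varrho$. We also use
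\[
y\cdot\nabla(1+\rho)^{-q}=-q(1-\rho^{-1})(1+\rho)^{-q}.
\]

(a) The extension of $\Phi^m$ is $h$. Hence
\[
(-\Delta)^{1/2}\Phi^m=a(1+\rho^{-1})\Phi=m(N\Phi+y\cdot\nabla\Phi).
\]

(b) Now $a>1$ and $m=(a-1)/a$. The function $h_1=(a\varrho+\zeta)h$ vanishes at infinity and satisfies $\partial_\zeta h_1=(1-a^2)h$. So $h_1=(a^2-1)\int_\zeta^\infty h$ is harmonic. The extension of $\Phi^m=(1+\rho)^{1-a}$ is $(h_1+(a-1)h)/a$. Hence
\[
(-\Delta)^{1/2}\Phi^m=m(a+1+a\rho^{-1})\Phi=m\big((N-1)\Phi+y\cdot\nabla\Phi\big).
\]

(c) By Euler's integral, $U=\Phi^{1/2}$ satisfies
\[
U(y)=(N-2)\int_0^1\frac{\theta^{N-3}\,d\theta}{\sqrt{1+\theta^2|y|^2}},\qquad(N-2)U+y\cdot\nabla U=\frac{N-2}\rho.
\]
The formula for $(-\Delta)^s(R^2+|y|^2)^{-q}$ in~\cite[Section 2]{H}, with $s=q=1/2$ and $R=1$, reads
\[
(-\Delta)^{1/2}\rho^{-1}=2(N-1)c\ \hg\Big(1,\frac{N+1}2;\frac N2;-|y|^2\Big).
\]
Rescale this by $\theta$ and integrate. The integration can be done term by term for $|y|<1$, and the result extends to all $y$ by analyticity. With Euler's transformation we get
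\[
(-\Delta)^{1/2}U=2(N-2)c\ \hg\Big(1,\frac{N-1}2;\frac N2;-|y|^2\Big)=2(N-2)c\,\frac U\rho.
\]
By the first-order equation for $U$, the right side equals $c\big((2N-4)U^2+y\cdot\nabla U^2\big)$. For $N=3$ we have $U=|y|^{-1}\arsinh|y|$ and $c=1/\pi$.

The mass is clearly infinite in~(a) and~(b). In~(c) it is infinite because $U\ge\rho^{-1}$.
\end{proof}

\section{Conclusion}

Together with the results of~\cite{BIK,CV,STV15} for $m\le2$, Theorem~\ref{thm:main} shows that~\eqref{eq:B} has self-similar solutions issuing from a point mass in every dimension and in the whole range $m>\frac{N-2+2s}N$ where $\beta>0$. It confirms the numerical prediction of~\cite{TGJ} and determines how the profile meets its free boundary. Theorems~\ref{thm:A}, \ref{thm:Bexp} and~\ref{thm:inf} show that explicit profiles are not confined to the two classical forms. They can also serve as tests for numerical schemes, including one with a logarithmic free boundary.

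Several questions remain. Our uniqueness statement concerns bounded, radially nonincreasing profiles, and we do not prove that these attract general solutions when $N\ge2$. The new closed formulas all require $s=1/2$, and we do not know whether they have counterparts for other orders.

\appendix
\section{The pressure gradient of radial functions}\label{app}

We prove Lemma~\ref{lem:fact}. Fix a vector field $V\in C_c^\infty(\R^N;\R^N)$. The function $(-\Delta)^{-s}\nabla\cdot V$ has an integrable Fourier transform, so it is bounded, and
\[
\langle\nabla(-\Delta)^{-s}\Phi,V\rangle=-\int\Phi\,(-\Delta)^{-s}\nabla\cdot V\,dy.
\]
The map $g\mapsto y\,g(|y|^2)$ is continuous from $X_\infty$ to $L^1_{\rm loc}(\R^N)$. So the right side of~\eqref{eq:fact} is locally integrable.

Let $\mathcal E(\sigma)$ be the difference of the two sides of~\eqref{eq:fact}, tested against $V$, when $f=\chi_{[0,\sigma)}$. For this $f$ we have $JDf=G(\cdot,\sigma)=\sigma^{s-1}G(\cdot/\sigma,1)$. This depends continuously on $\sigma$ in $X_\infty$ and has constant norm. Thus $\mathcal E$ is continuous on $(0,\infty)$, and $|\mathcal E(\sigma)|\le C(1+\sigma^{N/2})$. A general $\Phi$ as in the lemma has $\int(1+\sigma^{N/2})\,d\mu<\infty$, and the corresponding difference is $\int\mathcal E\,d\mu$. It therefore suffices to show that $\mathcal E\equiv0$.

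Take $f(\tau)=e^{-a\tau}$ with $a>0$, so that $Df=a^{1-s}f$. With $\theta=(1+4at)^{-1}$, the heat semigroup gives $e^{t\Delta}\Phi=\theta^{N/2}e^{-a\theta|y|^2}$. Hence
\begin{align*}
\nabla(-\Delta)^{-s}\Phi&=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\nabla e^{t\Delta}\Phi\,dt\\
&=-\frac{2^{1-2s}a^{1-s}}{\Gamma(s)}\,y\int_0^1(1-\theta)^{s-1}\theta^{\frac N2-s}e^{-a\theta|y|^2}d\theta,
\end{align*}
which is~\eqref{eq:fact} for this $f$. So $\int_0^\infty\mathcal E(\sigma)e^{-a\sigma}d\sigma=0$ for all $a>0$, and $\mathcal E\equiv0$ by uniqueness for the Laplace transform.

\end{document}
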